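\documentclass{article}

\usepackage[a4paper,margin=24.5mm]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TT}{\mathbf{T}}
\newcommand{\col}[1]{\xrightarrow{#1}}

\title{Hamilton transversals in tournaments without absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti, Kim, Lee, and Seo proved that, for large $n$, any $n-1$ tournaments on the same $n$ vertices have a transversal Hamilton path, and that any $n$ such tournaments have a transversal Hamilton cycle if at most one of them fails to be strongly connected. We give short, self-contained proofs of both theorems, with no absorption lemma and no probability. The path theorem follows from a single extremal choice, which works in the optimal range $n\ge4$. The cycle theorem is obtained for all $n\ge2^{15}$.
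\end{abstract}

\section{Introduction}\label{sec:intro}

A transversal of a family of objects takes one element from each member of the family. For directed graphs, this means the following.

\begin{definition}
Let $\TT=(T_1,\dots,T_m)$ be a collection of digraphs, not necessarily distinct, on a vertex set $V$. A digraph with vertices in $V$ is \emph{rainbow} if its arcs can be given distinct \emph{colors} from $\{1,\dots,m\}$ so that an arc of color $c$ belongs to $T_c$. It is \emph{transversal} if, in addition, it has exactly $m$ arcs.
\end{definition}

Transversal forms are known for Mantel's theorem~\cite{ADGMS}, for Dirac's theorem~\cite{JK} and its directed analogue~\cite{CLSW}, and for minimum degree theorems on factors and spanning trees~\cite{MMP}; see the survey~\cite{SWW}. For tournaments, the two basic results on spanning subgraphs are as follows. (All paths and cycles in this paper are directed.)
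\begin{enumerate}[(1)]
\item A tournament always has a Hamilton path (R\'edei~\cite{Redei}).
\item A strongly connected tournament on at least three vertices has a Hamilton cycle (Camion~\cite{Camion}).
\end{enumerate}
Chakraborti, Kim, Lee, and Seo~\cite{CKLS} extended both results to transversals by proving the next two theorems for sufficiently large $n$. Our purpose is to give simpler proofs, which also yield the explicit ranges stated here.

\begin{theorem}\label{thm:path}
Let $n\ge4$. Any $n-1$ tournaments on a common set of $n$ vertices have a transversal Hamilton path.
\end{theorem}

Two oppositely oriented directed triangles show that this fails for $n=3$. Thus Theorem~\ref{thm:path} settles the path case of the question, raised in~\cite{CKLS}, of how large $n$ needs to be.

\begin{theorem}\label{thm:cycle}
Let $n\ge2^{15}$. Any $n$ tournaments on a common set of $n$ vertices, at least $n-1$ of which are strongly connected, have a transversal Hamilton cycle.
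\end{theorem}

An example in~\cite{CKLS} shows that $n-2$ strongly connected tournaments are not enough. The same authors later treated all other orientations of Hamilton paths and cycles~\cite{CKLS2}, again for large $n$ and by absorption.

\paragraph{Remarks on the proof strategy.}
The difficulty in both theorems is that every color must be used. In~\cite{CKLS}, this is achieved by combining the color absorber of Montgomery, M\"uyesser, and Pehova~\cite{MMP}, a random reservoir of colors, a balanced vertex partition called an $\mathbf H$-partition, and two lemmas that force prescribed colors onto a path. We use two elementary facts instead. First, if two vertices send arcs of the same color to the start of a path, then the pair can take any leftover color, since either orientation of the pair will do. Second, any two $2$-element subsets of a set of three colors intersect. The first fact gives Theorem~\ref{thm:path}, and the second lets us join paths without wasting a color.

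Several ideas are retained from~\cite{CKLS}: majority tournaments, splitting a set into the in- and out-neighborhood of a vertex, and the reduction of Theorem~\ref{thm:cycle} to the case where all tournaments share an arc. Section~\ref{sec:cycles} is a shortened form of their longest-path analysis of that case. Also, the forks of Section~\ref{sec:paths} resemble the brooms used in~\cite{CKLS2} to postpone the choice of an end vertex. No result from these papers, or from elsewhere, is assumed.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains notation, an insertion lemma, and an outline. Section~\ref{sec:paths} proves Theorem~\ref{thm:path} and deduces a version with fixed ends. Section~\ref{sec:cycles} proves Theorem~\ref{thm:cycle}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The common vertex set is $V$, and $n=|V|$. We write $u\col{c}v$, or say that $u\to v$ \emph{in color $c$}, if $T_c$ contains the arc from $u$ to $v$. A rainbow path always comes with a fixed coloring, and it may consist of a single vertex. For disjoint vertex sets $X$ and $Y$ in a tournament, $X\Rightarrow Y$ means that all arcs between them point towards $Y$.

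If $D$ is a set of $2m-1$ colors, its \emph{majority tournament} $M_D$ consists of the arcs that belong to $T_c$ for at least $m$ colors $c\in D$.

\subsection{Inserting a vertex}

The usual proof of R\'edei's theorem works as long as two colors are unused. This observation is \cite[Lemma~3.1]{CKLS}, and we include its short proof.

\begin{lemma}\label{lem:insert}
The following hold in any collection of tournaments.
\begin{enumerate}[(a)]
\item Let $P=p_1\cdots p_k$ be a rainbow path, let $z\notin V(P)$, and let $F$ be a set of at least two colors not used on $P$. If $p_1\to z$ in some color of $F$, then $V(P)\cup\{z\}$ is spanned by a rainbow path that starts at $p_1$ and uses only colors of $P$ and $F$.
\item Given a nonempty set $X\subseteq V$ and any $|X|$ colors, some rainbow path in these colors spans $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the largest $i$ such that $p_i\col{c}z$ for some $c\in F$. If $i=k$, append $z$. Otherwise, replace the arc $p_ip_{i+1}$ by $p_i\col{c}z\col{d}p_{i+1}$ for any $d\in F\setminus\{c\}$.

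For (b), a rainbow path in $X$ that misses some $z\in X$ leaves at least two of the colors unused. Either $z$ can be put in front of it in an unused color, or (a) applies. So a longest such path spans $X$.
\end{proof}

\subsection{Proof sketches}

For Theorem~\ref{thm:path}, we take a longest rainbow path whose first vertex receives arcs from two outside vertices in one unused color. Maximality leaves room for at most one further vertex, and the Hamilton path can then be written down.

For Theorem~\ref{thm:cycle}, we use Theorem~\ref{thm:path} to find vertices $s$ and $t$ such that, whichever color is deleted, the others give a transversal Hamilton path from $s$ to $t$. If $t\to s$ in some color, we are done. Otherwise $s\to t$ in every color, so any rainbow Hamilton path from $t$ to $s$ can be closed. We then take a longest rainbow path from $t$ to $s$ and show that, even if it is not Hamilton, a transversal Hamilton cycle exists.

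\section{Transversal Hamilton paths}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
A \emph{fork} consists of a rainbow path $P=p_1\cdots p_k$, called its \emph{handle}, two vertices $u,v\notin V(P)$, called its \emph{tips}, and a color $b$ not used on $P$, such that
\[
u\col{b}p_1\qquad\text{and}\qquad v\col{b}p_1 .
\]
As $n\ge4$, some vertex has in-degree at least two in $T_1$, so there is a fork with $k=1$. Choose a fork with a longest handle. Let $Z=V\setminus(V(P)\cup\{u,v\})$, and let $F$ be the set of colors other than $b$ that are not used on $P$. Then $|F|=n-1-k=|Z|+1$.

If $Z=\emptyset$, then the one color in $F$ orients the pair $\{u,v\}$, and $uvP$ or $vuP$ is a transversal Hamilton path. So assume $Z\ne\emptyset$, and hence $|F|\ge2$.

\begin{claim}\label{cl:fork}
For all $z\in Z$ and $c\in F$, we have $z\col{c}p_1$, and $\{u,v,z\}$ induces a directed triangle in $T_c$.
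\end{claim}

\begin{proof}
If $p_1\col{c}z$, then Lemma~\ref{lem:insert}(a) lengthens the handle without changing its first vertex. This proves the first assertion. If the second fails, then some $w\in\{u,v,z\}$ receives arcs of color $c$ from the other two vertices. These two vertices are then the tips of a fork with the longer handle $wP$, where $wp_1$ gets color $b$ if $w\in\{u,v\}$, and a color from $F\setminus\{c\}$ if $w=z$.
\end{proof}

Suppose that $Z$ has two vertices $z,z'$. Pick $c\in F$, and say $u\col{c}v$. By Claim~\ref{cl:fork}, we have $z\col{c}u$ and $z'\col{c}u$. Thus $z,z'$ are the tips of a fork with the longer handle $u\col{b}P$, a contradiction.

Hence $Z=\{z\}$ and $F=\{c,d\}$. Name the tips so that $u\col{b}v$. If $v\to z$ in a color of $F$, say in $c$, then
\[
u\col{b}v\col{c}z\col{d}P
\]
is a transversal Hamilton path. Otherwise $z\to v\to u\to z$ in both $c$ and $d$ by Claim~\ref{cl:fork}, and we take
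\[
z\col{c}v\col{d}u\col{b}P. \qedhere
\]
\end{proof}

\subsection{Main lemma}

Given $n$ colors, Theorem~\ref{thm:path} allows us to omit any one of them. We now show that the ends of the path can be fixed before the omitted color is known.

\begin{lemma}\label{lem:ends}
Given $n\ge2^{15}$ tournaments on a common set of $n$ vertices, there are distinct vertices $s,t$ such that, for every color $c$, some rainbow Hamilton path from $s$ to $t$ avoids $c$.
\end{lemma}

\begin{proof}
Let $m=4\lfloor\log_2n\rfloor+1$. Then $n\ge m(8m+22)$. Indeed, $2^{15}\ge61\cdot510$, and each increase of $\lfloor\log_2 n\rfloor$ by one multiplies $m(8m+22)$ by less than two.

\paragraph{Step 1. Choose the ends.}
Fix a set $D$ of $2m-1$ colors. We find a partition of $V$ into nonempty sets with
\[
\{s\}=X_1\Rightarrow X_2\Rightarrow\dots\Rightarrow X_r=\{t\}\quad\text{in }M_D,\qquad r\le m.
\]
Start with the single part $V$. To \emph{split} a part $X$ at $w\in X$, replace it by the in-neighborhood of $w$ in $M_D[X]$, the set $\{w\}$, and the out-neighborhood of $w$ in $M_D[X]$, in this order, discarding empty sets. This preserves the relation $\Rightarrow$ between consecutive parts and adds at most two parts. While the first part $X$ is not a singleton, split it at a vertex of minimum in-degree in $M_D[X]$. The new first part is at most half as large, so at most $\lfloor\log_2n\rfloor$ splits are made. Treating the last part symmetrically gives the partition.

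\paragraph{Step 2. Set aside a middle set.}
Now let $c$ be given. Choose disjoint sets $A$ and $B$ of three colors each, outside $D\cup\{c\}$. Let $X$ be a largest part. Then $|X|\ge n/m\ge8m+22$, so $X$ is neither the first nor the last part.

Every tournament on $q\ge2$ vertices has a vertex with at least one in-neighbor and at least $q/2-1$ out-neighbors: delete a vertex of maximum out-degree, and take a vertex of maximum out-degree in what remains. Choose such a vertex $u$ in $M_A[X]$. Then apply the same fact, with directions reversed, to $M_B$ on the out-neighborhood of $u$ in $M_A[X]$, obtaining a vertex $v$. This partitions $X$ into nonempty sets $Y^-,\{u\},Y,\{v\},Y^+$ with
\[
Y^-\Rightarrow\{u\}\Rightarrow Y\ \text{ in }M_A,\qquad
Y\Rightarrow\{v\}\Rightarrow Y^+\ \text{ in }M_B,\qquad
|Y|\ge\frac{|X|}4-\frac32\ge2m+4 .
\]

\paragraph{Step 3. Cover the two sides.}
The sets $Y^-$, $Y^+$, and the parts $X_i\ne X$ have $n-|Y|-2\le n-2m-6$ vertices in total, and at least $n-2m-6$ colors lie outside $A\cup B\cup D\cup\{c\}$. By Lemma~\ref{lem:insert}(b), we can therefore span these sets by rainbow paths that use pairwise disjoint sets of such colors.

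Join the paths in order from $\{s\}$ to $Y^-$, and from $Y^+$ to $\{t\}$. This takes $r-1\le m-1$ arcs of $M_D$. Each of them is present in at least $m-1$ colors of $D\setminus\{c\}$, so we can greedily give them distinct colors from this set. We obtain a path $P^-$ from $s$ to some $y^-\in Y^-$ and a path $P^+$ from some $y^+\in Y^+$ to $t$. These two paths partition $V\setminus(Y\cup\{u,v\})$, and their $n-|Y|-4$ arcs have distinct colors outside $A\cup B\cup\{c\}$.

\paragraph{Step 4. Use all the remaining colors.}
Reserve two colors of $A$ in which $y^-\to u$, and two colors of $B$ in which $v\to y^+$. Apart from $c$, exactly
\[
(n-1)-(n-|Y|-4)-4=|Y|-1
\]
colors are neither used nor reserved. By Theorem~\ref{thm:path}, they give a rainbow path $Q$ spanning $Y$.

The arc from $u$ to the first vertex of $Q$ is present in at least two of the three colors of $A$, and hence in one of the two reserved ones. Give it that color, and give the other reserved color to $y^-u$. In the same way, use the two reserved colors of $B$ on the arc from the last vertex of $Q$ to $v$ and on $vy^+$. Then $P^-\to u\to Q\to v\to P^+$ is the required path.
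\end{proof}

\section{Transversal Hamilton cycles}\label{sec:cycles}

Throughout this section there are $n$ tournaments, and $T_1,\dots,T_{n-1}$ are strongly connected. For a rainbow path $P=p_1\cdots p_k$, let $F=F(P)$ be the set of unused colors. Then $|F|=n-k+1$, which is at least two unless $P$ is Hamilton. For $z\notin V(P)$, put
\[
I_i(z)=\{c\in F: p_i\col{c}z\}.
\]
An \emph{insertion} replaces an arc $p_ip_{i+1}$ by $p_i\col{c}z\col{d}p_{i+1}$, where $z\notin V(P)$ and $c,d\in F$ are distinct. We call $P$ \emph{saturated} if it admits no insertion. In that case, for every $z\notin V(P)$ and $i<k$,
\begin{equation}\label{eq:rule}
c\in I_i(z)\quad\text{implies}\quad F\setminus\{c\}\subseteq I_{i+1}(z).
\end{equation}
Iterating \eqref{eq:rule} gives the following for $i<j\le k$.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} If $I_i(z)\ne\emptyset$, then $I_j(z)\ne\emptyset$.
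\item\label{A2} If $|I_i(z)|\ge2$, then $I_j(z)=F$.
\end{enumerate}
We call $P$ \emph{tame} if it is saturated and every vertex outside it lies in at least one of the sets
\[
S^+=\{z\notin V(P): z\to p_1\text{ in all colors of }F\},\qquad
S^-=\{z\notin V(P): p_k\to z\text{ in all colors of }F\}.
\]

\begin{lemma}\label{lem:tame}
If some tame path is not Hamilton, then there is a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
Let $P=p_1\cdots p_k$ be longest among the tame paths that are not Hamilton, and let $F$, $S^+$, $S^-$ refer to $P$. Reversing all arcs exchanges $S^+$ and $S^-$, so we may assume $S^+\ne\emptyset$. As $|F|\ge2$, the tournament $T_c$ is strongly connected for some $c\in F$. Hence $w\col{c}z$ for some $w\notin S^+$ and $z\in S^+$. If $w\in V(P)$, then $I_k(z)\ne\emptyset$ by~\ref{A1}, and we append $z$ to $P$. Otherwise $w\in S^-$, and we form $P\col{d}w\col{c}z$ with $d\in F\setminus\{c\}$. In both cases $P$ extends to a longer rainbow path from $p_1$ to $z$.

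Perform insertions on this path until it becomes a saturated path $Q$, still from $p_1$ to $z$. No arc of $P$ is ever replaced, since the first such replacement would be an insertion into $P$ itself. So $Q$ begins with $P$, and $F(Q)\subseteq F$. Moreover, $Q$ is tame. Indeed, let $z'\notin V(Q)$. If $z'\in S^+$, then $z'\to p_1$ in all colors of $F(Q)$. If $z'\in S^-$, then $p_k\to z'$ in all colors of $F(Q)$, and \ref{A2} applied to $Q$ gives $z\to z'$ in all these colors.

By the choice of $P$, the path $Q$ is Hamilton. Its one unused color lies in $F$, so $z\to p_1$ in this color, which closes the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Suppose that there is no transversal Hamilton cycle, and take $s,t$ from Lemma~\ref{lem:ends}. An arc $t\col{c}s$ would close the Hamilton path from $s$ to $t$ that avoids $c$. Hence $s\to t$ in every color. In particular, there is no rainbow Hamilton path from $t$ to $s$.

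There is, however, some rainbow path from $t$ to $s$. To see this, start with the tree $\{t\}$ and, for $i=1,\dots,n-1$, add an arc of the strongly connected tournament $T_i$ that leaves the current vertex set. The result is a rainbow spanning tree directed away from $t$.

\begin{claim}\label{cl:alt}
Every longest rainbow path $P=p_1\cdots p_k$ from $t$ to $s$ misses exactly one vertex $z$. The sets $I_1(z),\dots,I_k(z)$ are singletons, and they alternate between the two unused colors.
\end{claim}

\begin{proof}
The path $P$ is saturated and not Hamilton, and $k\ge3$ because no color contains the arc $ts$. By Lemma~\ref{lem:tame}, $P$ is not tame, so some $z\notin V(P)$ has $I_1(z)\ne\emptyset$ and $I_k(z)\ne F$. If $|F|\ge3$, then $|I_2(z)|\ge2$ by~\eqref{eq:rule}, and so $I_k(z)=F$ by~\ref{A2}, a contradiction. Thus $|F|=2$ and $k=n-1$. By \ref{A1} and~\ref{A2}, no set $I_i(z)$ is empty or equal to $F$. These singletons alternate by~\eqref{eq:rule}.
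\end{proof}

Fix such a path $P$, and note that $k=n-1\ge4$. Write its beginning as
\[
p_1\col{\alpha}p_2\col{\beta}p_3\col{\gamma}p_4,
\]
and let $I_1(z)=I_3(z)=\{c\}$ and $I_2(z)=I_4(z)=\{d\}$. Replacing this beginning by
\[
p_1\col{c}z\col{d}p_3\col{\gamma}p_4
\qquad\text{or by}\qquad
p_1\col{\alpha}p_2\col{d}z\col{c}p_4
\]
gives two more longest rainbow paths from $t$ to $s$, and Claim~\ref{cl:alt} applies to both. The first misses the vertex $p_2$ and the colors $\alpha,\beta$. Since $p_1\col{\alpha}p_2$, alternation gives $z\col{\beta}p_2$ and $p_2\col{\alpha}p_4$. The second misses $p_3$ and the colors $\beta,\gamma$. Since $p_2\col{\beta}p_3$, alternation gives $p_1\col{\gamma}p_3$. We may therefore replace the beginning of $P$ by
\[
p_1\col{\gamma}p_3\col{c}z\col{\beta}p_2\col{\alpha}p_4 .
\]
This yields a rainbow Hamilton path from $t$ to $s$, a contradiction.
\end{proof}

\section{Concluding remarks}

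The bound $n\ge2^{15}$ is needed only in Lemma~\ref{lem:ends}, and we have not tried to optimize it. When the tournaments have an arc in common, Section~\ref{sec:cycles} alone gives the conclusion of Theorem~\ref{thm:cycle} for every $n\ge5$. The theorem fails for $n=3$, as noted in~\cite{CKLS}, and we do not know whether it holds for all $n\ge4$.

It is conjectured in~\cite{CKLS} that, for large $n$, the connectivity hypothesis of Theorem~\ref{thm:cycle} can be weakened to the existence of a rainbow path from every vertex to every other vertex. Our proof uses more than this in exactly one place, namely to find the arc entering $S^+$ in Lemma~\ref{lem:tame}.

\end{document}
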